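\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title[A short proof of scattering in 2d]{A short proof of scattering below the ground state for the 2$d$ nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that radial solutions of the mass-supercritical focusing nonlinear Schr\"odinger equation in the plane scatter below the ground state. A virial identity with an explicit weight shows that the time integral of the potential energy grows at most like $T^{1/3}$. One application of Fubini's theorem to the Duhamel formula then produces a time from which the small-data theory applies. A separate final section removes the radial assumption.
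\end{abstract}
\maketitle

\section{Introduction}

This note concerns the long-time behavior of solutions $u:\R\times\R^2\to\C$ of the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=-|u|^pu,\qquad u(0)=u_0\in H^1(\R^2),
\end{equation}
with $2<p<\infty$. Let $Q$ be the \emph{ground state}, the positive radial $H^1$ solution of $\Delta Q-Q+Q^{p+1}=0$. The standing wave $e^{it}Q$ does not disperse, and our aim is to show by elementary means that smaller solutions do.

Size is measured by the conserved \emph{mass} and \emph{energy},
\[
M(u)=\|u\|_{L^2}^2,\qquad E(u)=\tfrac12\|\nabla u\|_{L^2}^2-\tfrac1{p+2}\|u\|_{L^{p+2}}^{p+2},
\]
in combinations that are unchanged by the scaling symmetry
\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x).
\end{equation}

\begin{theorem}\label{T}
Let $2<p<\infty$, and let $u_0\in H^1(\R^2)$ be a radial function with
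\begin{align}
M(u_0)^2E(u_0)^{p-2}&<M(Q)^2E(Q)^{p-2},\label{sub1}\\
\|u_0\|_{L^2}^2\|\nabla u_0\|_{L^2}^{p-2}&<\|Q\|_{L^2}^2\|\nabla Q\|_{L^2}^{p-2}.\label{sub2}
\end{align}
Then \eqref{nls} has a unique global solution $u\in C(\R;H^1)$, and there are $u_\pm\in H^1(\R^2)$ for which
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1}=0.
\]
\end{theorem}

\begin{remark}
The method also gives $\|u\|_{L^{2p}(\R\times\R^2)}\leq C(M(u_0),E(u_0))$ (Remark~\ref{R:bound}), and it extends to non-radial data (Section~\ref{S:nonradial}). Neither supplement is used in the proof of Theorem~\ref{T}.
\end{remark}

The theorem, without any symmetry assumption, is due to Akahori--Nawa \cite{AN}, Fang--Xie--Cazenave \cite{FXC} and Guevara \cite{Gue}. Their proofs follow the concentration-compactness scheme of \cite{KM,HR,DHR}. Dodson and Murphy \cite{DM1,DM2} replaced that scheme by virial/Morawetz estimates in dimensions three and higher. The works closest to this note are those of Arora--Dodson--Murphy \cite{ADM} and Guo--Shen \cite{GS}, who independently did the same for radial data in the plane. Both papers ask whether such an argument can reach non-radial data.

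In \cite{ADM,GS} one first proves
\begin{equation}\label{growth}
\int_0^T\|u(t)\|_{L^{p+2}}^{p+2}\,dt\lesssim T^\alpha
\end{equation}
with $\alpha=\max\{\frac13,\frac2{p+2}\}$. One then seeks, as in Tao's scattering criterion \cite{Tao}, a time $\tau$ at which the free evolution of $u(\tau)$ is small. This is done by selecting a long time window on which $u$ is small, splitting the Duhamel integral into a recent and a distant part, and estimating the two parts by different methods.

We keep these two goals but reach the second without selecting a window or splitting the integral. Because the dispersive kernel is decreasing, the effect of the \emph{entire} past $[0,\tau]$ on the \emph{entire} future is bounded in $L_x^{p+2}$ by the single number
\[
D(\tau)=\int_0^\tau(\tau-s)^{-\frac p{p+2}}\|u(s)\|_{L^{p+2}}^{p+1}\,ds.
\]
By Fubini and H\"older, the time averages of $D$ tend to zero once \eqref{growth} holds with $\alpha<\frac{p-1}{p+1}$. To cover all $p>2$ we therefore want $\alpha=\frac13$. This stronger estimate also has a shorter proof. We use the explicit vector field $x/(1+|x|/R)$ and absorb the errors into the kinetic term, so no cutoff function or exterior region appears. No fractional derivatives are used anywhere.

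Localizing the virial identity and absorbing errors by a weighted form of Strauss' radial inequality \cite{Str} are ideas of Ogawa and Tsutsumi \cite{OT}. The material of Section~\ref{S:prelim} is standard, and we include its proofs. To our knowledge, the new points are the averaging of $D$, the exponent $\frac13$ for $2<p<4$, and the way the mass factor in the Gagliardo--Nirenberg inequality is used in Section~\ref{S:nonradial}.

\section{Preliminaries}\label{S:prelim}

We abbreviate $\|\cdot\|_{L^s(\R^2)}$ to $\|\cdot\|_s$, and a prime on an exponent denotes its H\"older conjugate. Constants $C$, and those implicit in $\lesssim$, may depend on $p$. From Section~\ref{S:virial} on they may also depend on the number $\delta$ of Lemma~\ref{L:trap}. We fix the usual exponents (cf.\ \cite{CW,FXC})
\[
r=p+2,\qquad q=\tfrac{2(p+2)}p,\qquad a=\tfrac{p(p+2)}2,
\]
which satisfy
\begin{equation}\label{exponents}
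2<q<a,\qquad \tfrac1q+\tfrac1r=\tfrac12,\qquad \tfrac1{r'}=\tfrac{p+1}r,\qquad \tfrac1{q'}=\tfrac pa+\tfrac1q.
\end{equation}

\subsection{Linear estimates; local theory}

We quote three facts from the textbook \cite[Chapters 2--4]{Caz}. The first is the dispersive estimate
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_r\lesssim|t|^{-p/r}\|f\|_{r'}.
\end{equation}
The second is the Strichartz estimate: if $2<q_1\leq\infty$ and $\frac1{q_1}+\frac1{r_1}=\frac12$, then on any time interval containing $\tau$,
\begin{equation}\label{str}
\|v\|_{L_t^{q_1}W_x^{1,r_1}}\lesssim\|v(\tau)\|_{H^1}+\|(i\partial_t+\Delta)v\|_{L_t^{q'}W_x^{1,r'}}.
\end{equation}
The right side of \eqref{str} also controls $\|v\|_{L_t^aL_x^r}$, because $H^1\subset L^r$ and
\begin{equation}\label{interp}
\|v\|_{L_t^aL_x^r}\leq\|v\|_{L_t^qL_x^r}^{q/a}\|v\|_{L_t^\infty L_x^r}^{1-q/a}.
\end{equation}
The third is local well-posedness. Equation \eqref{nls} has a unique maximal solution in $C_tH^1_x$. It belongs to $L_t^qW_x^{1,r}$ locally in time, conserves $M$ and $E$, and is global if its $H^1$ norm stays bounded. By uniqueness, it is radial if $u_0$ is.

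\begin{lemma}[Small data]\label{L:small}
Let $u$ be a global solution with $\sup_t\|u(t)\|_{H^1}\leq B$. There is $\eps=\eps(p,B)>0$ such that, on any interval $[\tau,c)$ with $c\leq\infty$,
\[
\|e^{i(t-\tau)\Delta}u(\tau)\|_{L_t^aL_x^r}\leq\eps\qtq{implies}\||u|^pu\|_{L_t^{q'}W_x^{1,r'}}\leq\eps.
\]
If this occurs with $c=\infty$, then $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $N(t)$ be the $L_t^{q'}W_x^{1,r'}$ norm of $|u|^pu$ on $[\tau,t]$. It is continuous, and $N(\tau)=0$. Use H\"older's inequality with \eqref{exponents}, and then apply \eqref{str} to $u-e^{i(t-\tau)\Delta}u(\tau)$ and to $u$. On $[\tau,t]$ this gives
\[
N\lesssim\|u\|_{L_t^aL_x^r}^p\|u\|_{L_t^qW_x^{1,r}}\lesssim(\eps+N)^p(B+N).
\]
For small $\eps$ the value $N=\eps$ is impossible, so $N<\eps$ on $[\tau,c)$. If $c=\infty$, then by \eqref{str},
\[
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}\lesssim\||u|^pu\|_{L^{q'}([t_1,t_2];W^{1,r'})}\to0
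\]
as $t_1,t_2\to\infty$.
\end{proof}

\subsection{Variational analysis}

Put $G=\|Q\|_2^2\|\nabla Q\|_2^{p-2}$. Weinstein's sharp Gagliardo--Nirenberg inequality \cite{Wei} reads
\begin{equation}\label{GN}
\tfrac p{p+2}\|f\|_{p+2}^{p+2}\leq G^{-1}\|f\|_2^2\|\nabla f\|_2^p,\qquad f\in H^1(\R^2),
\end{equation}
and the Pohozaev identities give $E(Q)=(\frac12-\frac1p)\|\nabla Q\|_2^2$.

We may suppose that $u_0\neq0$. The scaling \eqref{scaling} multiplies the mass by $\lambda^{4/p-2}$, so we may also normalize $M(u_0)=G$. Our hypotheses then become
\begin{equation}\label{normal}
M(u_0)=G,\qquad E(u_0)<\tfrac12-\tfrac1p,\qquad\|\nabla u_0\|_2<1.
\end{equation}

\begin{lemma}[Energy trapping]\label{L:trap}
Under \eqref{normal} the solution is global, and there is $\delta=\delta(p,E(u_0))>0$ such that $\|\nabla u(t)\|_2^{p-2}\leq1-2\delta$ for all $t$.
\end{lemma}

\begin{proof}
By \eqref{GN} and the conservation laws, $y(t)=\|\nabla u(t)\|_2$ obeys
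\[
\tfrac12y^2-\tfrac1py^p\leq E(u_0)<\tfrac12-\tfrac1p.
\]
This excludes a fixed neighborhood of $y=1$. As $y$ is continuous and $y(0)<1$, it stays below that neighborhood. In particular $\|u(t)\|_{H^1}$ is bounded.
\end{proof}

\section{Virial/Morawetz estimate}\label{S:virial}

From now on $u$ is the global solution with data satisfying \eqref{normal}. Thus $\|u(t)\|_{H^1}\lesssim1$.

\begin{proposition}\label{P}
If $u$ is radial, then for every interval $I$ with $|I|\geq1$,
\[
\int_I\|u(t)\|_{p+2}^{p+2}\,dt\lesssim|I|^{1/3}.
\]
\end{proposition}

\begin{proof}
The momentum density $J=\Im(\bar u\nabla u)$ obeys the conservation law
\[
\partial_tJ_k=-2\partial_l\Re(\partial_k\bar u\,\partial_lu)+\tfrac12\partial_k\Delta|u|^2+\tfrac p{p+2}\partial_k|u|^{p+2},
\]
with summation over repeated indices. Pairing it with a real vector field $X\in W^{2,\infty}$ gives the usual virial identity
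\begin{equation}\label{virial}
\begin{aligned}
\frac d{dt}\int X\cdot J\,dx=\int\Bigl[&2\,\partial_lX_k\Re(\partial_k\bar u\,\partial_lu)+\tfrac12\nabla\Div X\cdot\nabla|u|^2\\
&-\tfrac p{p+2}(\Div X)|u|^{p+2}\Bigr]dx.
\end{aligned}
\end{equation}
(For $H^1$ solutions, mollify the equation in $x$. All terms converge, since $|u|^pu\in C_tL^2_x$.)

For $R\geq1$ we take
\[
X(x)=w(x)\,x,\qquad w(x)=\frac R{R+|x|}.
\]
Then $|X|\leq R$ and $|\nabla w|\leq w/R$. The symmetric matrix $(\partial_lX_k)$ has eigenvalue $w^2$ in the radial direction and $w$ in the angular direction. Hence $\Div X=w+w^2\leq2$ and $|\nabla\Div X|\leq3w/R$. Set
\[
A=\int X\cdot J\,dx,\qquad K=\|w\nabla u\|_2,\qquad P=\tfrac p{p+2}\|u\|_{p+2}^{p+2}.
\]
From \eqref{virial} and Cauchy--Schwarz we read off
\begin{equation}\label{one}
|A|\lesssim R\qtq{and}\tfrac{dA}{dt}\geq2(K^2-P)-CKR^{-1}.
\end{equation}

We claim that
\begin{equation}\label{two}
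P\leq(1-\delta)K^2+CR^{-2}.
\end{equation}
In terms of $\sigma=|x|$, the function $1-w=\sigma w/R$ is increasing. Since $u$ is radial, it follows that
\[
(1-w(x))|u(x)|^2\leq\frac2R\int_{|x|}^\infty|u|\,|w\,\partial_\sigma u|\,\sigma\,d\sigma\lesssim KR^{-1}.
\]
Now use $1\leq w^{p+2}+(p+2)(1-w)$, and apply \eqref{GN} to $wu$, whose mass is at most $G$:
\begin{align*}
P&\leq\tfrac p{p+2}\|wu\|_{p+2}^{p+2}+p\,\|(1-w)|u|^2\|_\infty\|u\|_p^p\\
&\leq(K+CR^{-1})^p+CKR^{-1}\\
&\leq K^p+C(KR^{-1}+R^{-2}).
\end{align*}
The last line is the mean value theorem, with $K\leq1\leq R$ and $p>2$. By Lemma~\ref{L:trap} we have $K^p\leq(1-2\delta)K^2$, so Young's inequality gives \eqref{two}.

Combining \eqref{one}, \eqref{two} and Young's inequality, we find
\[
\tfrac{dA}{dt}\geq\delta K^2-CR^{-2}\geq\delta P-CR^{-2}.
\]
Hence $\int_IP\,dt\lesssim R+|I|R^{-2}$, and we choose $R=|I|^{1/3}$.
\end{proof}

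\section{Scattering}\label{S:scattering}

\begin{proof}[Proof of Theorem~\ref{T}]
Global existence was shown in Lemma~\ref{L:trap}. Since $\bar u(-t)$ satisfies the same hypotheses as $u$, it is enough to prove scattering as $t\to+\infty$.

For $\tau\geq0$, Duhamel's formula gives
\[
e^{i(t-\tau)\Delta}u(\tau)=e^{it\Delta}u_0+v_\tau(t),\qquad v_\tau(t)=i\int_0^\tau e^{i(t-s)\Delta}(|u|^pu)(s)\,ds.
\]
If $t\geq\tau$, then $t-s\geq\tau-s$, so \eqref{disp} yields
\[
\sup_{t\geq\tau}\|v_\tau(t)\|_r\lesssim D(\tau):=\int_0^\tau(\tau-s)^{-p/r}\|u(s)\|_r^{p+1}\,ds.
\]
Also $\|v_\tau\|_{L_t^qL_x^r}\lesssim1$ by \eqref{str}, since $v_\tau$ is a difference of two free solutions bounded in $H^1$. Thus \eqref{interp} shows that
\begin{equation}\label{restart}
\|v_\tau\|_{L^a([\tau,\infty);L^r)}\lesssim D(\tau)^{1-q/a}.
\end{equation}

By Fubini's theorem, H\"older's inequality and Proposition~\ref{P}, for $T\geq1$ we have
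\begin{equation}\label{average}
\frac1T\int_0^TD(\tau)\,d\tau\lesssim T^{-\frac pr}\int_0^T\|u(s)\|_r^{p+1}\,ds\lesssim T^{-\frac pr}\,T^{\frac1r}\,T^{\frac{p+1}{3r}}=T^{-\beta},
\end{equation}
where $\beta=\frac{2(p-2)}{3(p+2)}>0$. Therefore $D(\tau_n)\to0$ along some sequence $\tau_n\to\infty$. Since $e^{it\Delta}u_0\in L^a(\R;L^r)$, it follows from \eqref{restart} that
\[
\|e^{i(t-\tau_n)\Delta}u(\tau_n)\|_{L^a([\tau_n,\infty);L^r)}\to0.
\]
For large $n$, Lemma~\ref{L:small} applies on $[\tau_n,\infty)$, and $u$ scatters.
\end{proof}

\begin{remark}\label{R:bound}
To obtain a uniform space-time bound, average over $[b,b+T]$ instead, where $b\geq0$ and $T\geq1$. Estimating as in \eqref{average} on each interval $|s-b|\leq2^kT$, we get
\[
\frac1T\int_b^{b+T}D(\tau)\,d\tau\lesssim\int_\R\frac{\|u(s)\|_r^{p+1}}{(T+|s-b|)^{p/r}}\,ds\lesssim\sum_{k\geq0}(2^kT)^{-\beta}\lesssim T^{-\beta}.
\]
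Let $\eps$ be as in Lemma~\ref{L:small}. By \eqref{restart}, there is $T=T(p,\delta)$ such that every $[b,b+T]$ contains a time $\tau$ with $\|v_\tau\|_{L^a([\tau,\infty);L^r)}\leq\eps/2$.

Divide $[0,\infty)$ into at most $C(p,\delta)$ intervals $[b,c)$ on which $\|e^{it\Delta}u_0\|_{L_t^aL_x^r}\leq\eps/2$, and choose such a $\tau$ for each. If $\tau<c$, then Lemma~\ref{L:small} applies on $[\tau,c)$. There \eqref{str} bounds $u$ in $L_t^{2p}W_x^{1,2p/(p-1)}\subset L^{2p}_{t,x}$. The rest of $[b,c)$ has length at most $T$, and on it we use $H^1\subset L^{2p}$. Summing and reversing time, we obtain $\|u\|_{L^{2p}(\R\times\R^2)}\leq C(p,\delta)$. This norm is invariant under \eqref{scaling}, and $\delta$ depends only on $p$ and $M(u_0)^2E(u_0)^{p-2}$.
\end{remark}

\section{Non-radial data}\label{S:nonradial}

Symmetry was used only to prove \eqref{two}. It can be avoided by averaging the center of the vector field against the mass density.

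\begin{theorem}\label{T2}
Proposition~\ref{P}, and hence Theorem~\ref{T} and Remark~\ref{R:bound}, hold without the radial assumption.
\end{theorem}

The averaged quantity is an interaction Morawetz functional in the sense of \cite{CKSTT}. Such functionals were applied to focusing equations in \cite{Dod,DM2}. The reduction from $u$ to $|u|$ below is also known; see \cite{CGT,PV}, and \cite{SZ} for a recent use in a focusing problem. The additional observation here is that the factor $\|f\|_2^2$ in \eqref{GN}, once localized, supplies exactly the mass weight that appears in the interaction identity.

\begin{proof}
Keep $X$, $w$, $J$ and $P$ as before, put $f=|u|$, and redefine
\begin{align*}
A&=G^{-1}\iint X(x-y)\cdot J(x)\,f(y)^2\,dx\,dy,\\
K^2&=G^{-1}\iint w(x-y)^2|\nabla f(x)|^2f(y)^2\,dx\,dy.
\end{align*}
It suffices to verify \eqref{one} and \eqref{two} for these quantities.

\emph{Proof of \eqref{one}.} Note that $G^{-1}f(y)^2\,dy$ is a probability measure, so $|A|\lesssim R$. We differentiate $A$ using \eqref{virial} and $\partial_t(f^2)=-2\Div J$. As before, the last two terms of \eqref{virial} contribute at least $-CKR^{-1}-2P$. What remains is
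\begin{equation}\label{kinetic}
2G^{-1}\iint H_{kl}(x-y)\bigl[\Re(\partial_k\bar u\,\partial_lu)(x)f(y)^2-J_k(x)J_l(y)\bigr]dx\,dy,
\end{equation}
where $H=(\partial_lX_k)$ is even and symmetric, and $H\geq w^2\,\mathrm{Id}$. Let $g=J/f$ where $f>0$, and $g=0$ elsewhere. Then, almost everywhere,
\[
J=fg\qtq{and}\Re(\partial_k\bar u\,\partial_lu)=\partial_kf\,\partial_lf+g_kg_l.
\]
The terms of \eqref{kinetic} containing $\nabla f$ give at least $2K^2$. After symmetrizing in $x$ and $y$, the terms containing $g$ give
\[
G^{-1}\iint H(x-y)\,\xi\cdot\xi\,dx\,dy\geq0,\qquad\xi=f(y)g(x)-f(x)g(y).
\]

\emph{Proof of \eqref{two}.} Let $0<\eta<1$ and $L=\eta R$. For $z\in\R^2$ put
\[
m(z)=\int_{|y-z|<L}f^2\,dy,\qquad k(z)^2=\int_{|x-z|<L}|\nabla f|^2\,dx.
\]
Since $|\nabla f|\leq|\nabla u|$, Lemma~\ref{L:trap} gives $k^p\leq(1-2\delta)k^2$. Choose $0\leq\chi\leq1$ with $\chi=1$ for $|x|\leq(1-\eta)L$, $\chi=0$ for $|x|\geq L$, and $|\nabla\chi|\leq(\eta L)^{-1}$. Applying \eqref{GN} to $\chi(\cdot-z)f$, we obtain
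\begin{align*}
\tfrac p{p+2}\int_{|x-z|\leq(1-\eta)L}f^{p+2}\,dx&\leq G^{-1}m(z)\bigl(k(z)+C_\eta R^{-1}\bigr)^p\\
&\leq G^{-1}m(z)\bigl[(1+\eta)(1-2\delta)k(z)^2+C_\eta R^{-2}\bigr].
\end{align*}
We integrate this in $z$. Two points of a disc of radius $L$ satisfy $w(x-y)\geq(1+2\eta)^{-1}$, so Fubini's theorem gives
\[
\int m\,dz=\pi L^2G\qtq{and}\int mk^2\,dz\leq\pi L^2(1+2\eta)^2GK^2.
\]
After division by $\pi L^2$ we are left with
\[
(1-\eta)^2P\leq(1+\eta)(1+2\eta)^2(1-2\delta)K^2+C_\eta R^{-2}.
\]
Taking $\eta$ small in terms of $\delta$ yields \eqref{two}.
\end{proof}

\end{document}
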